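# Thresholds and Lifetimes for Jumps in a Gear System with Meshing Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gear pair with backlash can have coexisting attractors, and simulations indicate that faults in the meshing stiffness cause jumps between them. We prove that such jumps occur and determine when and how often. Near the primary resonance of a lightly damped pair, for any backlash, we find both jump thresholds, a criterion for broken teeth, and the limit law of the time to a jump. Arbitrarily small errors in the distance between tooth contacts, with standard deviation $\sigma$, can cause jumps after order $\sigma^{-2}$ cycles, with an explicit constant. Gaussian errors in the stiffness amplitude need a time exponential in $\sigma^{-2}$. The latter holds for every attractor, regular or chaotic, at all parameter values.

**Keywords:** gear system, backlash, meshing errors, jump phenomenon

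## 1. Introduction

The stiffness of a gear mesh changes as teeth enter and leave contact, and the backlash allows the teeth to separate. These two features produce coexisting responses, jumps and chaos [1–3]. The steady responses of an ideal pair have been approximated by harmonic balance and perturbation methods [1,4,5], and Kahraman and Blankenship [6] studied the interaction of the stiffness with a periodic load. Random loads have been treated by simulation and path integration [3,7,8]. Du *et al.* [9] computed the effect of cumulative pitch errors on a planetary gear.

Litak and Friswell [10] placed the faults in the stiffness itself and simulated one operating point. They saw jumps with two broken teeth but not with one. They also found that distance errors matter more than amplitude errors, while describing the two effects as qualitatively similar. To our knowledge these observations have been neither proved nor turned into quantitative laws.

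In this paper we derive such laws near resonance (Theorems 1–3) and bound the lifetimes of attractors for arbitrary parameters (Theorem 4). Weak errors of the two kinds turn out to be qualitatively different, giving polynomial and exponential lifetimes respectively. A single broken tooth can also be enough for a jump.

Several ideas come from elsewhere. A quasi-static picture of random jumps was used for the Duffing oscillator in [11], and hysteresis driven by noise was studied in [12]. Passing from a recursion to a differential inclusion is a standard device [13], and exponential lifetimes under Gaussian noise are familiar from [14].

## 2. Modelling of gear dynamics

We use the model of [10], with the phase $\Theta$ moved from the load to the stiffness:

$$\omega^2\frac{d^2x}{d\tau^2}+2\zeta\omega\frac{dx}{d\tau}+k(\tau)g(x)=B_0+B_1\cos\tau .\tag{1}$$

Here $g(x)=x$ for $x\ge0$, $g(x)=0$ for $-\eta<x<0$, and $g(x)=x+\eta$ for $x\le-\eta$. The constants $\omega,\zeta,\eta,B_0$ are positive. Dots denote derivatives in $t=\tau/\omega$, and $v=\dot x$.

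*Table I. Main symbols.*

| Symbol | Meaning |
|---|---|
| $x$, $v$ | relative displacement and velocity |
| $\omega$, $\zeta$, $\eta$ | frequency, damping, backlash |
| $\delta_n=\bar\delta+e_n$ | distance between successive intervals of high stiffness |
| $\theta_n$ | phase of the mesh relative to the load |
| $a_n$ | stiffness error within cycle $n$ |
| $\sigma_\delta$, $\sigma_k$ | standard deviations of distance and amplitude errors |

The ideal stiffness is $k_0(\tau-\Theta)$, where $k_0$ is $2\pi$-periodic and has two levels. It is high on an interval of length $2\pi-\bar\delta$ centred at $0$, and low elsewhere. In [10], $\bar\delta=0.8\pi$.

In a faulty gear, cycle $n$ starts at a time $\tau_n$. It consists of a high interval of length $2\pi-\bar\delta$ centred at $2\pi n+\theta_n$, followed by a low interval of length $\delta_n$. The errors are measured by

$$\theta_n=\Theta+\sum_{j<n}e_j,\qquad a_n=\int_{\tau_n}^{\tau_{n+1}}|k(\tau)-k_0(\tau-\theta_n)|\,d\tau .\tag{2}$$

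Thus distance errors accumulate in the phase. Amplitude errors enter only through $a_n$, as would the displacement of an edge that leaves the later teeth in place.

**The resonant gear.** Choose units in which $B_0$ and the mean of $k_0$ equal one. Until Theorem 4 we take

$$k_0=1+\varepsilon\kappa,\qquad \zeta=\varepsilon\gamma,\qquad B_1=2\varepsilon b,\qquad \omega=1-\varepsilon\Delta ,$$

where $\varepsilon$, the difference between the two levels, is small. The backlash is arbitrary and fixed. The first two Fourier coefficients of $\kappa$ are $\kappa_1=\sin(\bar\delta/2)/\pi$ and $\kappa_2=-\sin\bar\delta/(2\pi)$. For complex $z$ define

$$f(z)=pz+\mu\bar z+F,\quad p=-\gamma+i\Delta,\quad \mu=\tfrac i2\kappa_2e^{-2i\theta},\quad F=i(\kappa_1e^{-i\theta}-b).\tag{3}$$

We assume

$$\gamma>3|\mu|,\qquad \Delta>|\mu| .\tag{4}$$

The flow of $f$ then contracts distances at rate at least $\gamma-|\mu|$, towards

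$$z_q=(\mu\bar F-\bar pF)/D,\qquad D=|p|^2-|\mu|^2 .$$

Write $\bar zf(z)=R+i\Omega$, and let $R(\varphi),\Omega(\varphi)$ be the values at $z=e^{i\varphi}$. The jump thresholds will be the ends of the sets

$$C_0=\{\theta:\max_\varphi R(\varphi)\le0\},\qquad C_1=\{\theta:|z_q|\ge1\}.\tag{5}$$

We assume that these sets are non-degenerate:

**(H)** Each $C_i$ is empty or is a proper closed arc of positive length, with strict inequality in its interior.

For $\bar\delta=\pi$ we have $\mu=0$. If $|\kappa_1-b|<\gamma$ and $|p|<\kappa_1+b$, then $C_0=[-\theta_d,\theta_d]$ and $C_1=[\theta_u,2\pi-\theta_u]$, where

$$\cos\theta_d=\frac{\kappa_1^2+b^2-\gamma^2}{2\kappa_1b},\qquad \cos\theta_u=\frac{\kappa_1^2+b^2-\gamma^2-\Delta^2}{2\kappa_1b}.\tag{6}$$

For $\bar\delta=0.8\pi$, an example is $b=\kappa_1$, $\gamma=0.2$, $\Delta=0.4$. Here $|\mu|<0.047$ and $2\kappa_1>0.6$. A rotation of $z$ makes $\mu$ constant and $F=2\kappa_1e^{i\chi}\sin\chi$, with $\chi=\theta/2$. So $0$ is interior to $C_0$ and $\pi$ is interior to $C_1$.

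- Where $|z_q|=1$ we have $|F|\le|p|+|\mu|<0.5$, so $|\cot\chi|>0.6$. The derivative $\partial_\chi\ln|z_q|$ differs from $\cot\chi$ by at most $2|\mu|/(|p|-|\mu|)<0.24$.
- Where $\max R=0$ we have $|F|\le\gamma+|\mu|$, so $|\cot\chi|>2$. At the maximum, $|F|\cos(\chi-\varphi)\ge\gamma-|\mu|>2|\mu|\ge|F\sin(\chi-\varphi)|$, and $\partial_\chi R=|F|\,[\cot\chi\cos(\chi-\varphi)-\sin(\chi-\varphi)]$.

Both derivatives have the sign of $\cot\chi$. Each threshold is therefore crossed exactly twice, transversally, and (H) holds on an open set of parameters with both arcs non-empty.

**The map over one cycle.** Let $r^2/2$ be the energy of the oscillator $\ddot x+g(x)=1$, measured from its equilibrium. For $r\le1$ the motion is harmonic. For $1<r<\sqrt{1+2\eta}$ the teeth separate with speed $u=\sqrt{r^2-1}$. The flight lasts $2u$ and the contact lasts $2\pi-2\arctan u$. The period is therefore $2\pi+\nu(r)$, where

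$$\nu=2(u-\arctan u)\quad(r>1),\qquad \nu=0\quad(r\le1).$$

Since $\nu'=2u/r$ for $r>1$, the function $\nu$ is $C^1$ and $\nu'(1)=0$.

Let $\Phi$ be the angle that advances uniformly along each orbit and vanishes at the maximum of $x$. The flow is $C^1$, because its vector field is continuous and piecewise linear and orbits meet $x=0$ only at isolated instants. Hence $re^{i\Phi}$ is a $C^1$ function of $(x,v)$, equal to $x-1-iv$ for $r\le1$. Put

$$z=re^{i(\Phi-\tau)},\qquad P=\frac1{2\pi\varepsilon}\int_1^r\nu(r')\,r'\,dr' .$$

The variable $P$ magnifies the thin layer in which contact is lost. A bound $P\le M$ gives $r\le1+O(\varepsilon^{2/5})$. A subscript $n$ denotes the value at $\tau_n$, and we set $X_n=(z_n,P_n)$ and $h_n=2\pi\varepsilon+\nu_n$.

**Lemma 1.** *As $\varepsilon$, $e_n$ and $a_n/\varepsilon$ tend to zero, uniformly for $P_n\le M$ and with $\theta=\theta_n$,*

$$z_{n+1}-z_n=2\pi\varepsilon f(z_n)-i\nu_nz_n+o(h_n),\qquad P_{n+1}-P_n=\nu_nR(z_n)+o(h_n).$$

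*Proof.* Equation (1) reads $\ddot x+g(x)=1+q$, with $q=2\varepsilon b\cos\tau-2\varepsilon\gamma v-(k-1)g(x)$. Since $r\dot r=vq$ and $|v|\le r$, within a cycle $r$ varies by $O(\varepsilon)$ and $\nu$ by $o(\varepsilon)$. The derivative of $re^{i\Phi}$ with respect to $v$ is $-i+o(1)$. Therefore

$$\frac{dz}{d\tau}=i\left[\frac{2\pi}{\omega(2\pi+\nu)}-1\right]z+(-i+o(1))\,e^{-i\tau}q .$$

The bracket equals $\varepsilon\Delta-\nu_n/(2\pi)+o(h_n)$. Up to $o(1)$ we have $g(x)=1+\operatorname{Re}(z_ne^{i\tau})$ and $v=-\operatorname{Im}(z_ne^{i\tau})$. The last term thus integrates to $2\pi\varepsilon(-\gamma z_n+\mu\bar z_n+F)+o(\varepsilon)$, which gives the first formula.

The bracketed term does not change $r$, so $r^2/2$ increases by $2\pi\varepsilon(R(z_n)+o(1))$. Multiplying by $(\nu_n+o(\varepsilon))/(2\pi\varepsilon)$ gives the second formula. ∎

Call the errors *$c$-small* if, for all $n$,

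$$a_n\le c\varepsilon,\qquad|\theta_{n+j}-\theta_n|\le c\quad(0\le j\le1/\varepsilon).$$

The phase may then move arbitrarily far, provided it moves slowly. Introduce the clock $s_n=h_0+\dots+h_{n-1}$ and interpolate $X_n$ linearly in $s$.

**Lemma 2.** *Take a sequence of solutions with $\varepsilon\to0$, $c\to0$, $\theta_0\to\theta$ and $P_0$ bounded. A subsequence converges, uniformly on bounded intervals of $s$, to a Lipschitz path with $|z|\le1$, $P\ge0$, $P(1-|z|)=0$ and*

$$\frac{dz}{ds}=(1-\lambda)f(z)-i\lambda z,\qquad\frac{dP}{ds}=\lambda R(z).\tag{7}$$

*Here $\lambda(s)\in[0,1]$, with $\lambda=0$ where $|z|<1$ and $\lambda=1$ where $P>0$.*

*Proof.* Divide the formulas of Lemma 1 by $h_n$ and put $\lambda_n=\nu_n/h_n$. The slopes are bounded, and the phase changes by $o(1)$ on a bounded interval of $s$. Along a subsequence the paths converge uniformly and the step functions $\lambda_n$ converge weakly, which gives (7).

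Where $r<1$ we have $\lambda_n=P_n=0$. Where $P$ is bounded away from zero, $2\pi\varepsilon P\le\nu\,(r^2-1)/2$ gives $\nu/\varepsilon\to\infty$, so $\lambda_n\to1$. ∎

**Lemma 3.** *The sets $C_0$ and $C_1$ are disjoint, and the solutions of (7) behave as follows.*

*(a) If $|z_q|<1$, the point $Y_0=(z_q,0)$ is asymptotically stable. If $\max R<0$, it attracts every solution.*

*(b) If $\max R>0$, then $R>0$ on a single arc $J=(\varphi_1,\varphi_2)$, and $Y_1=(e^{i\varphi_1},0)$ is asymptotically stable.*

*(c) If $|z|<1$ and the forward orbit of $f$ from $z$ leaves the closed unit disc, the solution from $(z,0)$ tends to $Y_1$.*

*(d) If $|z_q|>1$, then $Y_1$ attracts every solution.*

*The stability of $Y_i$ is uniform on compact sets of phases outside $C_{1-i}$.*

*Proof.* On the unit circle $R$ has mean $-\gamma$, and

$$R''+R=-\gamma-3\operatorname{Re}(\mu e^{-2i\varphi})<0,\qquad\Omega=R'+\Delta-\operatorname{Im}(\mu e^{-2i\varphi}).\tag{8}$$

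If $\max R\le0$, the closed disc is forward invariant under $f$ and contains $z_q$. If $z_q$ lay on the circle, then $R=\Omega=0$ there, so $R'\ne0$ and $R$ would take positive values. Thus $C_0\cap C_1=\emptyset$.

The function $y=(|z|^2-1)/2+P$ satisfies $dy/ds=R(z)$, whatever the value of $\lambda$. Solutions therefore cross $y=0$ transversally wherever $R\ne0$. For $y<0$ they follow $f$. For $y>0$ they slide clockwise round the circle and conserve $P+U(\varphi)$, where $U'=R$.

(a) Stability follows from the contraction of $f$. If $\max R<0$, then $y$ decreases at a definite rate whenever $|z|$ is near one. Every solution enters the open disc, stays there and tends to $Y_0$.

(b) By (8), the homogeneous extension of $R(\varphi)$ of degree one to the plane is concave. So $R$ is positive on one arc $J$ and negative outside its closure. Its two zeros are simple, since a double zero would be a strict maximum. Hence $R'(\varphi_1)>0$ and $\Omega(\varphi_1)>\Delta-|\mu|>0$.

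For $\psi\in J$, follow $f$ backwards from $e^{i\psi}$. This orbit enters the disc and is unbounded, so it first returns to the circle at an angle $G(\psi)\in[\varphi_2-2\pi,\varphi_1]$. It cuts the disc into two parts. Since $\operatorname{div}f=-2\gamma$, the outward flux from each part is negative:

$$\int_{G(\psi)}^{\psi}R\,d\varphi<0,\qquad\int_\psi^{G(\psi)+2\pi}R\,d\varphi<0.\tag{9}$$

These inequalities exclude $G=\varphi_1$ and $G=\varphi_2-2\pi$. The return is thus transversal, $G$ is continuous, and $U(G(\psi))>U(\psi)$. At a zero of $R(\varphi)$, the second derivative of $|z|^2/2$ along $f$ is $\Omega R'$. It is positive at $\varphi_1$, so $G(\psi)\to\varphi_1$ as $\psi\to\varphi_1$.

A solution that reaches $\psi_0\in J$ with $P=0$ slides to the angle in $(G(\psi_0),\varphi_1)$ at which $U=U(\psi_0)$. By the intermediate value theorem this angle is $G(\psi_1)$ for some $\psi_1\in(\varphi_1,\psi_0)$. The solution then crosses the disc and reaches $J$ again at $\psi_1$. Repetition gives a decreasing sequence with $U(G(\psi_{j+1}))=U(\psi_j)$. By (9) its limit is $\varphi_1$, so the solution tends to $Y_1$.

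Near $e^{i\varphi_1}$, the function $|z|^2$ is strictly convex along $f$, and $U$ has a strict minimum. A solution starting near $Y_1$, but not at it, therefore reaches $J$ near $\varphi_1$ and makes only small loops. A solution at $Y_1$ cannot leave, since it would have to pass through arbitrarily close points. These statements are uniform when $R'(\varphi_1)$ is bounded below.

(c) Consider the point where the orbit first leaves the closed disc. If $R=0$ there, then $\Omega R'\ne0$ and $|z|$ has a strict local extremum, which is impossible at a first exit. So the point is $e^{i\psi}$ with $\psi\in J$. The starting point lies on the orbit from $G(\psi)$ to $\psi$, and the proof of (b) applies.

(d) Rotate $z$ so that $\varphi_2=0$, and write $\Omega=\Omega(\varphi_2)$. From $f(1)=i\Omega$ we get $z_q=1-i\Omega(\bar p+\mu)/D$, so

$$D^2(|z_q|^2-1)=-\Omega\left[2D(\Delta-\operatorname{Im}\mu)-\Omega|\bar p+\mu|^2\right].$$

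The bracket is positive, because $\Omega<\Delta-\operatorname{Im}\mu$ by (8) and $(|p|+|\mu|)^2<2D$ by (4). Hence $\Omega(\varphi_2)<0$.

By (c), a solution that enters the open disc tends to $Y_1$. Consider one with $y\ge0$ throughout. A full sliding turn lowers $P$ by $2\pi\gamma$, so $y=0$ at some positive time, and then $R=0$. At $\varphi_1$ the solution has reached $Y_1$. At $\varphi_2$ we have $d\varphi/ds=(1-\lambda)\Omega-\lambda<0$, so it moves into $J$ and slides. Since $U(\varphi_2-2\pi)=U(\varphi_2)+2\pi\gamma$, the slide ends where $R<0$. This contradicts $y\ge0$. ∎

We call $Y_0$ the *quiet* state and $Y_1$ the *rattling* state. They coexist in the gaps between $C_0$ and $C_1$. Since $|f(e^{i\varphi_1})|>\Delta-|\mu|$, their distance is at least $(\Delta-|\mu|)/(|p|+|\mu|)$.

Near $Y_0$ the teeth never separate. A motion that stays near $Y_1$ loses contact repeatedly, because otherwise $z$ would follow $f$ and move away.

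## 3. Errors in meshing stiffness

We first show that the full equation (1) acts as a relay with hysteresis, switched by the phase. Let $C_i^-$ and $C_i^+$ denote $C_i$ shortened and lengthened by $\beta$ at each end.

**Theorem 1.** *Assume (4) and (H), and fix $M$ and small $\beta,\rho>0$. There are positive constants $\rho'<\rho$, $c$, $\varepsilon_0$ and $L$ with the following property. If $\varepsilon<\varepsilon_0$, the errors are $c$-small and $P_0\le M$, then for $i=0,1$:*

*(i) if $n\ge L/\varepsilon$ and $\theta_n\in C_i^-$, then $|X_n-Y_i(\theta_n)|<\rho'$;*

*(ii) if $\theta_n\notin C_{1-i}^+$ and $|X_n-Y_i(\theta_n)|<\rho'$, then $|X_m-Y_i(\theta_m)|<\rho$ for $m\ge n$ until the phase enters $C_{1-i}^+$.*

*Proof.* Let $A$ bound $|R|$ on the disc for all phases, and enlarge $M$ so that $M>4\pi A$. A solution of (7) with $P(0)\le2\pi A$ has $P(2\pi)\le4\pi A$. One with $P(0)>2\pi A$ has $P(2\pi)=P(0)-2\pi\gamma$. In both cases $P(0)\le M$ implies $P(2\pi)<M$, with a fixed margin. By Lemma 2 and induction, $P_n\le M'=M+2\pi A+1$ for all $n$, once $\varepsilon$ and $c$ are small.

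The solutions of (7) with $P(0)\le M'$ and phase in a compact set form a compact family, as in Lemma 2. Together with uniform stability, this makes the attraction in Lemma 3 uniform. Otherwise, solutions avoiding a fixed neighbourhood of $Y_i$ for ever longer times would have a limit that never approaches $Y_i$.

We can therefore choose $\rho'$ and $S$ so that:

- for $\theta\in C_i^-$, every solution with $P(0)\le M'$ is within $\rho'/2$ of $Y_i$ for $s\ge S$;
- for $\theta$ outside the interior of $C_{1-i}^+$, every solution starting at distance at most $\rho'$ from $Y_i$ stays within $\rho/2$, and is within $\rho'/2$ for $s\ge S$.

By Lemma 2, for small $\varepsilon$ and $c$ the same holds for (1) on intervals of $s$ of length $S+1$, with $\rho$ and $\rho'$ in place of their halves. Applying the first statement to the interval ending at cycle $n$ proves (i), since $h_n\ge2\pi\varepsilon$. Iterating the second proves (ii). ∎

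When the hypothesis of (ii) holds, we say that the gear is *captured* by state $i$. A *jump* occurs when two successive captures are by different states.

**Broken teeth.** Let $\Theta\notin C_0\cup C_1$, and let the gear have settled in the quiet state. Suppose that $m$ neighbouring broken teeth pass once through the mesh and lower the stiffness to $\alpha^2+O(\varepsilon)$ for $m$ cycles, where $0<\alpha<1$. Define real numbers $x_0,v_0,x_m,v_m$ by

$$x_0-1-iv_0=z_qe^{i\tau_0},\qquad x_m-\alpha^{-2}-\frac{iv_m}\alpha=e^{2\pi im\alpha}\left(x_0-\alpha^{-2}-\frac{iv_0}\alpha\right).$$

Put $z^{(m)}=(x_m-1-iv_m)e^{-i\tau_0}$. Let $A_m$ be the supremum of $|z|$ along the forward orbit of the affine field $f$ from $z^{(m)}$.

**Theorem 2.** *Suppose $|z^{(m)}|<1$. For small $\varepsilon$, the gear returns to the quiet state if $A_m<1$, and jumps to the rattling state if $A_m>1$.*

*Proof.* On the damaged stretch, (1) tends to $\ddot x+\alpha^2g(x)=1$. While $x>0$, this equation conserves $v^2+\alpha^2x^2-2x$. Its initial value is at most $|z_q|^2-1<0$, so $x$ never vanishes. The state after the stretch thus tends to $(z^{(m)},0)$.

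If $A_m<1$, the solution of (7) from this point follows $f$ to $Y_0$. If $A_m>1$, it tends to $Y_1$ by Lemma 3(c). Lemma 2 and Theorem 1(ii) finish the proof. ∎

For $\bar\delta=\pi$ and slight damage the criterion has a closed form. Put $\alpha=1-d$ and fix $m$. Then $z^{(m)}=z_q(1-2\pi imd)+O(d^2)$, and the orbit is $z_q+(z^{(m)}-z_q)e^{ps}$. Hence $|z^{(m)}|=|z_q|+O(d^2)$ and

$$A_m=|z_q|(1+2\pi mdH)+O(d^2),\qquad H=\max_{s\ge0}e^{-\gamma s}\sin\Delta s=\frac\Delta{|p|}e^{-(\gamma/\Delta)\arctan(\Delta/\gamma)}.$$

Let $d\to0$, with $\Theta$ approaching $C_1$ so that

$$m_*=\frac{1-|z_q|}{2\pi Hd}\tag{10}$$

stays fixed. Then $m$ teeth cause a jump if $m>m_*$, and do not if $m<m_*$. The value $m_*=3/2$ gives the pattern seen in [10], while for $m_*=1/2$ one tooth suffices. Every critical number of teeth occurs.

**Random distance.** Let $e_n=\sigma_\delta\xi_n$, where the $\xi_n$ are independent, identically distributed and bounded, with mean zero and variance one. Below, limits are taken as $\varepsilon\to0$ and $\sigma_\delta/\varepsilon\to0$, and then $\beta\to0$. In particular, any prescribed accuracy is reached at a fixed small $\varepsilon$ for all sufficiently small $\sigma_\delta>0$.

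**Theorem 3.** *Assume (4), (H) and $P_0\le M$.*

*(a) Let the gear start captured by state $i$, with $C_{1-i}$ non-empty. Let $(\theta_-,\theta_+)$ be the largest interval containing $\Theta$ and avoiding $C_{1-i}$, and let $N$ be the cycle of the first jump. Then $\sigma_\delta^2N$ converges in law to the exit time from this interval of a standard Brownian motion started at $\Theta$, and*

$$\mathbb EN\sim\frac{(\theta_+-\Theta)(\Theta-\theta_-)}{\sigma_\delta^2}.\tag{11}$$

*If $C_i$ is empty, the gear never jumps back.*

*(b) Let both arcs be non-empty, with lengths $\ell_0,\ell_1$ and gaps $w_1,w_2$ between them. Almost surely the gear jumps infinitely often in both directions. The long-run number $\Gamma$ of jumps to rattling per cycle, and the fraction $Q_i$ of cycles spent within $\rho$ of state $i$, satisfy*

$$\Gamma\sim\frac{\sigma_\delta^2}{4\pi}\left(\frac1{w_1}+\frac1{w_2}\right),\qquad Q_i\to\frac{2\ell_i+w_1+w_2}{4\pi}.\tag{12}$$

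*Here either upper or lower long-run averages may be used.*

*Proof.* Since $a_n\le\varepsilon|e_n|$ and $e_n=o(\varepsilon)$, every realisation is $c$-small.

(a) By Theorem 1, $N$ lies between the exit times of $\theta_n$ from $(\theta_-+\beta,\theta_+-\beta)$ and from $(\theta_--\beta,\theta_++\beta)$. The latter time exceeds $L/\varepsilon$ because the steps are $o(\varepsilon)$. By Donsker's theorem [15] the rescaled walk converges to Brownian motion, which gives the limit law. Optional stopping of the martingales $\theta_n$ and $(\theta_n-\Theta)^2-n\sigma_\delta^2$, with overshoot $O(\sigma_\delta)$, gives (11). The last claim is Theorem 1(ii).

(b) First consider the walk alone, and label each cycle by the arc visited last. Among the first $n$ cycles, let $T_i$ have label $i$. Let $n_j$ count the passages from $C_0$ to $C_1$ through gap $j$. The number of reverse passages through that gap differs from $n_j$ by $O(1+|\theta_n|)$, which is $o(n)$ almost surely.

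While the label is $i$, let $\vartheta$ be the phase measured from the centre of $C_i$. Each such spell starts at an end of $C_i$ and finishes at the far end of an adjacent gap, to within $O(\sigma_\delta)$. Over these cycles, sum the increments of $\vartheta$, and also the increments of $\vartheta^2$ less $\sigma_\delta^2$. Both sums are martingales with bounded increments, so both are $o(n)$ almost surely. Telescoping within each spell gives

$$n_1w_1=n_2w_2,\qquad\sigma_\delta^2T_i=\sum_{j=1}^2n_jw_j(\ell_i+w_j),$$

with errors $O(\sigma_\delta)(n_1+n_2)+o(n)$. Adding over $i$ and using $\ell_0+\ell_1+w_1+w_2=2\pi$ gives $\sigma_\delta^2n=4\pi n_jw_j$, with the same error. This proves (12) for the labels, for any two disjoint arcs.

Now return to the gear. By Theorem 1, its jump count lies, up to a constant, between the passage counts for the pairs $(C_0^-,C_1^-)$ and $(C_0^+,C_1^+)$. After a transient, it is within $\rho$ of state $i$ whenever the label for the pair $(C_i^-,C_{1-i}^+)$ is $i$. The resulting lower bounds for $Q_0$ and $Q_1$ add up to $1-O(\beta)$. Letting $\beta\to0$ completes the proof. ∎

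In case (6) these formulas become

$$\Gamma\sim\frac{\sigma_\delta^2}{2\pi(\theta_u-\theta_d)},\qquad Q_1\to1-\frac{\theta_u+\theta_d}{2\pi}.$$

Reducing the errors makes jumps rarer, but the share of time spent rattling does not tend to zero.

On a closed wheel with $Z$ teeth the errors repeat and sum to zero. This case is also covered.

**Corollary.** *In the setting of Theorem 3(a), put $W=\theta_+-\theta_-$ and $d_0=\min(\theta_+-\Theta,\Theta-\theta_-)$. Take closed wheels with $\varepsilon\to0$ and $Z\varepsilon\to\infty$, and then let $\beta\to0$. The largest bound on $|e_n|$ that excludes jumps for every wheel is asymptotic to $2d_0/Z$.*

*If $e_n=\sigma_\delta(\xi_n-\bar\xi)$, where $\bar\xi$ is the mean over the wheel, and $Z\sigma_\delta^2\to\Lambda>0$, the probability that the gear never jumps tends to*

$$\sum_{j=-\infty}^{\infty}\left(e^{-2j^2W^2/\Lambda}-e^{-2(d_0+jW)^2/\Lambda}\right).\tag{13}$$

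*Proof.* If $|e_n|\le E$, then $|\theta_n-\Theta|\le EZ/2$. This bound is attained, to within $E$, by errors of one sign on each half of the wheel. For $E=O(1/Z)$ the errors are $c$-small, so Theorem 1 gives the first claim.

In the random case, Donsker's theorem shows that $\theta_n-\Theta$ converges over one revolution to $\sqrt\Lambda$ times a Brownian bridge. Since $1/\varepsilon=o(Z)$, the errors are $c$-small with probability tending to one. By Theorem 1, the required limit is the probability that this scaled bridge stays in $(\theta_--\Theta,\theta_+-\Theta)$. That probability is the classical series (13) [15]. ∎

**Random amplitude.** With the phase constant, Theorem 1(ii) shows that amplitude errors below a fixed multiple of $\varepsilon$ never cause a jump, whatever the number of teeth. For Gaussian errors we can drop the resonance assumptions altogether.

Let $\Pi_\theta$ be the map of $(x,v)$ over one cycle of the ideal gear with phase $\theta$. Every asymptotically stable attractor at phase $\Theta$, regular or chaotic, has a compact neighbourhood $K$ with $\Pi_\Theta(K)\subset\operatorname{int}K$. Fix a compact set $V\supset K$. Start in $K$, and let $N_V$ be the first cycle that begins outside $V$.

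**Theorem 4.** *Let the parameters of (1) be arbitrary.*

*(a) Give each high and each low interval an independent centred Gaussian stiffness error of standard deviation $\sigma_k$. For every $\sigma_k>0$, every neighbourhood of every other attractor is reached with positive probability. There are $c_1,c_2>0$ such that, for small $\sigma_k$,*

$$e^{c_1/\sigma_k^2}\le\mathbb EN_V\le e^{c_2/\sigma_k^2}.\tag{14}$$

*(b) Take instead the distance errors of Theorem 3, with $\sigma_\delta\to0$. Let $\theta_-<\Theta<\theta_+$. Suppose a compact subset of $V\times[\theta_-,\theta_+]$ contains $K\times\{\Theta\}$ and is sent into its relative interior by $(x,v,\theta)\mapsto(\Pi_\theta(x,v),\theta)$. This always holds for a short enough interval. Then*

$$\liminf\sigma_\delta^2\,\mathbb EN_V\ge(\theta_+-\Theta)(\Theta-\theta_-).$$

*If $\theta'_-<\Theta<\theta'_+$ are phases at which no forward orbit of the ideal map stays in $V$, then*

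$$\limsup\sigma_\delta^2\,\mathbb EN_V\le(\theta'_+-\Theta)(\Theta-\theta'_-).$$

*Proof.* By Gronwall's inequality, a cycle with small errors differs from $\Pi_{\theta_n}$ by $O(a_n+|e_n|)$ on bounded sets.

(a) The orbit stays in $K$ until some error exceeds a fixed level $c_0$ in modulus. Thus $\Pr(N_V\le n)\le4n\,e^{-c_0^2/(2\sigma_k^2)}$, which gives the lower bound.

We next show that suitable stiffness levels steer any state to any other. With $k=0$,

$$x=\frac{B_0t}{2\zeta}+\text{const}+\text{const}\cdot e^{-2\zeta t}+\text{a periodic term},$$

so $|x|\to\infty$ in both directions of time. Run this motion forwards from the initial state and backwards from the target. It then suffices to join two states with $g(x)\ne0$ across three consecutive intervals.

On the first interval take a large constant $k$. The quantity $I=(v^2+kg^2)^{1/2}$ satisfies $|\dot I|\le2\zeta I+B_0+|B_1|$. Hence $I/\sqrt k$ stays between two positive constants, and $x$ stays bounded. In the time $\sqrt k\,t$ the equation tends to $x''+g(x)=0$, whose orbits of positive energy wind round $(-\eta/2,0)$. The total winding angle is continuous in $k$ and tends to infinity.

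As $k$ grows, the end state therefore traces a continuous curve in a strip $|x|\le C$, along which $v$ is unbounded in both directions. Running backwards over the third interval gives a second such curve, and we may use the same $C$.

On the middle interval take $k=0$. This acts by an affine map in which $v$ enters the new $x$ with a positive coefficient. The image of the first curve thus has $x$ unbounded in both directions, and $|v|\le C'$ wherever $|x|\le C$. It crosses the rectangle $|x|\le C$, $|v|\le C'$ from left to right. The second curve crosses it from bottom to top, so the curves meet and the two states are joined.

Now fix a non-empty open target set. By continuity, a whole box of positive stiffness levels steers a neighbourhood of a given state into it. Finitely many such neighbourhoods cover $V$. Each box has positive probability, at least $e^{-C''/\sigma_k^2}$ for small $\sigma_k$. This proves the first claim. Choosing the target outside $V$ and using the Markov property gives the upper bound in (14).

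(b) For small $\sigma_\delta$, the orbit stays in the given compact set until the phase leaves $[\theta_-,\theta_+]$. Optional stopping, as in (11), gives the lower bound.

At the phases $\theta'_\pm$, compactness gives a number $m$ such that every orbit leaves $V$ within $m$ cycles. This persists under small perturbations. When the walk first passes one of these phases, it stays within $O(\sigma_\delta)$ of it for $m$ cycles. So $N_V$ exceeds the exit time from $(\theta'_-,\theta'_+)$ by at most $m$, which gives the upper bound. ∎

## 4. Conclusions

Near resonance, a gear pair with meshing faults behaves as a relay switched by the phase between mesh and load, with thresholds (5). Distance errors make this phase diffuse, and they cause jumps according to the laws (11)–(13). Theorem 4 shows that the order $\sigma_\delta^{-2}$ found there is the shortest possible lifetime of an attractor under these errors. Gaussian amplitude errors connect all attractors at every noise level, but their lifetimes are exponential in $\sigma_k^{-2}$. Broken teeth obey the criterion of Theorem 2, and one may suffice.

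Theorems 1–3 are asymptotic in $\varepsilon$. We give no numerical value for $\varepsilon_0$, and we do not claim that the rattling state is chaotic. At the strongly forced operating point of [10], Theorem 4(a) and the lower bound of order $\sigma_\delta^{-2}$ apply to whichever attractors are present. The hypothesis of the matching upper bound has not been checked there.
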